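\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{Signed counting of Klein-bottle leaves in taut and Reebless foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This article defines a signed count of the Klein-bottle leaves of a cooriented foliation in each isotopy class, with no assumption on their holonomy. The count is invariant under $C^0$ deformations through taut foliations and, except on two flat manifolds, through Reebless $C^2$ foliations. It gives the exact minimum number of Klein-bottle leaves in a deformation class of smooth taut foliations. A question of Zhang on the parity of the number of torus leaves is answered in the negative.
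\end{abstract}

\section{Introduction}\label{sec:intro}

By counting pseudo-holomorphic tori in a symplectization, Zhang \cite{Z} proved that the number of Klein-bottle leaves dual to a given cohomology class has the same parity at the two ends of a smooth family of taut foliations, if the leaves being counted have non-trivial linear holonomy. This article determines how many Klein-bottle leaves must survive a deformation, and how much of tautness is needed for them to survive.

Throughout, $Y$ is a closed connected 3-manifold. Foliations are 2-dimensional, cooriented, and of class at least $C^1$. Two foliations are $C^0$-close if their cooriented tangent planes are uniformly close. A foliation is taut if every point lies on a closed transversal. It is Reebless if it has no Reeb component, either a solid torus or a solid Klein bottle. As in \cite{Z}, nondegenerate closed leaves are those with non-trivial linear holonomy, and $PD[K]\in H^1(Y;\Z)$ denotes intersection with a closed cooriented surface $K$.

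\begin{Definition}
A marking of a Klein bottle $K$ is a generator $\beta$ of $H^1(K;\Z)\cong\Z$. Let $\kappa$ be an isotopy class of cooriented Klein bottles in $Y$. The abelian group $\Lambda_\kappa$ is generated by the isotopy classes $[K,\beta]$ of marked members of $\kappa$, with the relation $[K,-\beta]=-[K,\beta]$.
\end{Definition}

Thus $\Lambda_\kappa\cong\Z$, unless an isotopy exchanges the two markings, in which case $\Lambda_\kappa\cong\Z/2$. Its elements have absolute values, with $|1|=1$ in $\Z/2$. The linear holonomy of a nondegenerate Klein-bottle leaf $K$ is $e^{-c\beta_K}$ for a unique $c>0$ and a unique marking $\beta_K$. If all leaves of $\cL$ in the class $\kappa$ are nondegenerate, set
\begin{equation}\label{eq:count}
I_\kappa(\cL)=\sum_K\,[K,\beta_K]\in\Lambda_\kappa,
\end{equation}
where the sum runs over these leaves. Section \ref{sec:index} extends $I_\kappa$ to all foliations, in such a way that $\cL$ always has at least $|I_\kappa(\cL)|$ leaves in the class $\kappa$.

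The mapping class group of the Klein bottle has four elements \cite{L}, two of which act by $-1$ on $H^1(K;\Z)$. Their mapping tori are flat manifolds, denoted here by $B_3$ and $B_4$.

\begin{Theorem}\label{thm:main}
Let $\cL$ be a foliation on $Y$, and let $\kappa$ be an isotopy class of cooriented Klein bottles. Assume one of the following:
\begin{enumerate}
\item $\cL$ is taut;
\item $\cL$ is Reebless and of class $C^2$, and $Y$ is neither $B_3$ nor $B_4$;
\item the members of $\kappa$ separate $Y$.
\end{enumerate}
Then $I_\kappa(\cL')=I_\kappa(\cL)$ for every foliation $\cL'$ sufficiently $C^0$-close to $\cL$.
\end{Theorem}

\begin{Corollary}\label{cor:path}
Let $\cL_s$, $s\in[0,1]$, be a $C^0$-continuous family of foliations, each satisfying one of these conditions. Then $I_\kappa(\cL_s)$ is constant, and every $\cL_s$ has at least $|I_\kappa(\cL_0)|$ leaves in the class $\kappa$. \qed
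\end{Corollary}

Zhang's theorem follows from case 1 by reducing modulo 2 and summing over the classes $\kappa$ dual to a given cohomology class. The restrictions on Reeb components and on $Y$ in case 2 are both necessary (proposition \ref{prop:sharp}). The lower bound in the corollary is attained:

\begin{Theorem}\label{thm:min}
Let $\cL$ be a smooth foliation. Assume that $\cL$ is taut, or that $\cL$ is Reebless and $\pi_1(Y)$ is not solvable. Then $\cL$ deforms smoothly, through taut or Reebless foliations respectively, to a foliation with exactly $|I_\kappa(\cL)|$ leaves in every class $\kappa$, all nondegenerate. In the taut case $|I_\kappa(\cL)|\le1$.
\end{Theorem}

The least number of Klein-bottle leaves dual to $A\in H^1(Y;\Z)$ in such a deformation class is therefore $\sum_{PD[\kappa]=A}|I_\kappa(\cL)|$. The parity theorem guarantees at most one such leaf, whereas this sum can be even and arbitrarily large (proposition \ref{prop:many}).

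Zhang asked whether his theorem also holds for torus leaves of oriented taut foliations. It does not. Call a closed leaf \emph{flat} if all its holonomy germs are infinitely tangent to the identity.

\begin{Theorem}\label{thm:tori}
On some closed oriented 3-manifold, a fibration by surfaces of genus two deforms smoothly through taut foliations to a foliation whose only closed leaf is a nondegenerate torus.

On the other hand, let $\cL_s$ be a smooth family of taut foliations, none of which has a flat torus leaf dual to $A$. If the torus leaves dual to $A$ are nondegenerate for $s=0,1$, then their numbers for $s=0,1$ have the same parity.
\end{Theorem}

Parity also fails for every surface of negative Euler characteristic (proposition \ref{prop:genus}).

The proofs use holonomy instead of holomorphic curves, and their local ingredients are known. The grouping of closed leaves into finitely many packets rests on Haefliger's theorem \cite{Ha}; see \cite{BF,GY}. The persistence of a packet that attracts on both sides is studied by Bonatti and Firmo \cite{BF} and, for tori, by Vogel \cite{V}. The sign of a packet is a fixed-point index, as in Fuller's count of closed orbits \cite{F}. The main new step is lemma \ref{lem:reebless}, which describes the possible limits of tori and Klein bottles in a Reebless $C^2$ foliation. The example in theorem \ref{thm:tori} uses the independence of the two sides of a flat torus leaf, a flexibility that is familiar from \cite{E,B}.

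Section \ref{sec:holonomy} collects facts on holonomy, and section \ref{sec:index} defines the count. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, apart from two lemmas treated in section \ref{sec:technical}. Section \ref{sec:min} proves theorem \ref{thm:min}. Section \ref{sec:examples} contains the examples and the proof of theorem \ref{thm:tori}.

\section{Holonomy near closed leaves}\label{sec:holonomy}

Besides Denjoy's theorem and Reeb stability, the following results will be used. A general reference is \cite{CC}.
\begin{itemize}
\item (Haefliger \cite{Ha}; see also \cite[theorem 2.5]{GY}.) On a closed manifold, the union of the closed leaves of a given diffeomorphism type is compact.
\item (Novikov \cite{N}, applied to the orientation cover.) In a Reebless $C^2$ foliation, the leaves are $\pi_1$-injective and no closed transversal is null-homotopic.
\item (Sacksteder \cite{S}.) An exceptional minimal set of a $C^2$ foliation, that is, a minimal set other than $Y$ or a closed leaf, contains a leaf with non-trivial linear holonomy.
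\item (Kopell \cite{K}.) Let $u,v$ be commuting $C^2$ embeddings of $[0,p]$ into itself that fix $0$. If $u(p)=p$ and $v(t)<t$ for $t>0$, then $u=\id$.
\end{itemize}

Three elementary facts will also be used freely.

First, a closed connected surface in $F\times\R$ that is transverse to the lines is a graph over the connected surface $F$. Indeed it is a finite cover of $F$, and its highest sheet is a section.

Second, a leaf passing sufficiently near a closed leaf $T$ is closed if and only if it passes through a common fixed point of the holonomy of $T$, and then it is a graph over $T$. Indeed, if a generator moves the point, then iterating it or its inverse gives infinitely many points of the leaf on a compact transversal.

Third, let $\cL_n\to\cL$ in the $C^0$ topology. In a foliated chart of $\cL$, the plaques of $\cL_n$ are graphs whose slopes tend to zero. Hence plaques converge to plaques, and holonomy maps along a fixed path converge uniformly on compact arcs.

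\begin{Definition}
A packet of $\cL$ is a set $P=K\times[0,\ell]$, $\ell\in\{0,1\}$, inside an open set $N\cong K\times(-1,\ell+1)$ of $Y$, where $K\times\{0\}$ and $K\times\{\ell\}$ are Klein-bottle leaves and the intervals are positively transverse to $\cL$.
\end{Definition}

Write $\pi_1(K)=\langle a,b\mid aba=b\rangle$. Let $J=[-\epsilon,\ell+\epsilon]$ be an arc over the base point. If $\epsilon$ is small, a fundamental polygon of $K$ lifts to the leaf through any point of $J$. The same is then true for every $\cL'$ close to $\cL$. Denote the holonomy maps along $a,b$ by $f,g$ for $\cL$, and by $\bar f,\bar g$ for $\cL'$. The next lemma applies in particular to $\cL'=\cL$.

\begin{Lemma}\label{lem:fixed}
If $t\in J$ is fixed by $\bar g$, the leaf of $\cL'$ through $t$ is a graph over $K$. If such a point exists, the leaves through the points of $J$ not fixed by $\bar g$ are not closed.
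\end{Lemma}

\begin{proof}
Let $\bar g(t)=t$. If $\bar f(t)>t$, then $\bar f\bar g\bar f(t)>\bar f\bar g(t)=\bar f(t)>\bar g(t)$, which contradicts $aba=b$. The case $\bar f(t)<t$ is symmetric. Hence $\bar f(t)=t$, and the lifted polygon closes up. If $t'$ is not fixed, its iterates under one of $\bar g^{\pm1}$ give infinitely many points between $t$ and $t'$.
\end{proof}

\begin{Definition}
A spiral collar of a torus or Klein-bottle leaf $T$ is a one-sided collar $C\cong T\times[0,1]$ of $T=T\times\{0\}$ with the following properties. The surface $T\times\{1\}$ is transverse to $\cL$ and is foliated by essential circles. Every leaf of $C\setminus T$ is a half-open annulus that is bounded by one of these circles and accumulates on $T$.
\end{Definition}

The following lemma is standard; compare \cite{B,E,V}.

\begin{Lemma}\label{lem:collar}
Let $T$ be a torus or Klein-bottle leaf of a $C^2$ foliation. Consider a side of $T$ on which closed leaves do not accumulate. Then either this side has arbitrarily thin spiral collars, or $T$ is a torus and has a one-sided neighborhood in which every other leaf is dense. If $T$ is a Klein bottle, the holonomy along $a$ is trivial on this side.
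\end{Lemma}

\begin{proof}
Let the holonomy act on $[0,\epsilon)$, with no common fixed point but $0$.

Suppose $T$ is a Klein bottle. By lemma \ref{lem:fixed}, $g$ has no other fixed point. Since $gfg^{-1}=f^{-1}$, the function $f-\id$ cannot have a strict constant sign near $0$. So $f$ has fixed points arbitrarily near $0$. As $f$ commutes with $g^2$, it is trivial by Kopell's lemma.

Suppose $T$ is a torus. Assume the holonomy $u$ of a nonzero class fixes a point $p>0$ near $0$. Some generator or its inverse, say $v$, has $v(p)<p$. The classes of $u$ and $v$ are then independent, so $u$ and $v$ have no common fixed point in $(0,p]$. Hence $v^n(p)\to0$, and $u$ is trivial near $0$ by Kopell's lemma. If the holonomy group has rank two, it follows that one generator is a contraction $v$, and that the other acts without periodic points on the circle $(0,p]/v$. Denjoy's theorem then gives the second alternative.

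In all remaining cases the holonomy factors through a fibration $T\to S^1$ with circle fibers. Near $T$, the foliation is therefore the pull-back of the suspension of a contraction. The closed transversals of this suspension near its closed leaf give the spiral collars.
\end{proof}

\section{The count}\label{sec:index}

Call a packet $P$ \emph{isolated} if, for small $\epsilon$, the map $g$ has no fixed point in $J\setminus[0,\ell]$. Let $\sigma_-$ and $\sigma_+$ be the signs of $g-\id$ on $[-\epsilon,0)$ and $(\ell,\ell+\epsilon]$. Let $\beta$ be the marking with $\beta(b)=1$, and set
\begin{equation}\label{eq:index}
\ind P=\frac{\sigma_--\sigma_+}{2}\,[K,\beta].
\end{equation}
The signs are also those of $g^2-\id$, and $b^2$ is the generator of the center of $\pi_1(P)$ on which $\beta$ is positive. Hence they depend only on $P$ and $\beta$. Reversing $\beta$ reverses both signs, so $\ind P$ depends only on $P$.

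Let $\cK_\kappa$ be the union of the leaves of $\cL$ in the class $\kappa$. By Haefliger's theorem and lemma \ref{lem:fixed}, it is compact, and it is empty for all but finitely many $\kappa$. The components of $Y\setminus\cK_\kappa$ will be called gaps.

\begin{Lemma}\label{lem:cover}
If $\cK_\kappa\ne Y$, it is covered by finitely many disjoint packets $P_i$ bounded by leaves in the class $\kappa$. These packets are isolated, and $\sum_i\ind P_i$ does not depend on their choice.
\end{Lemma}

\begin{proof}
Every leaf in $\cK_\kappa$ has a neighborhood in $\cK_\kappa$ that lies in a packet, so finitely many packets cover $\cK_\kappa$. Cut them along all their boundary leaves. Distinct pieces then meet only along boundary leaves, where their transverse intervals can be joined and smoothed. Thus each component of the union is a packet, unless the pieces form a cycle and fill $Y$. In that case, removing one gap leaves a single packet. The packets are isolated by lemma \ref{lem:fixed}.

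Such a cover is determined by the finite set of gaps that it omits. Omitting one more gap splits a packet into two. The sign $\sigma_0$ of $g-\id$ is constant on that gap, and $(\sigma_--\sigma_0)+(\sigma_0-\sigma_+)=\sigma_--\sigma_+$, so the sum is unchanged. Any two covers have a common refinement of this kind.
\end{proof}

If $Y$ is a Klein-bottle bundle over the circle, let $e(Y)=\pm1$ be the action of the monodromy on $H^1(K;\Z)$. It depends only on $Y$, since $b_1(Y)=2$ when $e(Y)=1$ and $b_1(Y)=1$ otherwise. One has $e(Y)=-1$ exactly for $B_3$ and $B_4$, and then the class of the fiber has $\Lambda_\kappa\cong\Z/2$.

\begin{Definition}
If $\cK_\kappa\ne Y$, set $I_\kappa(\cL)=\sum_i\ind P_i$. If $\cK_\kappa=Y$, then $\cL$ is a fibration over the circle; set
\begin{equation}\label{eq:bundle}
I_\kappa(\cL)=\frac{1-e(Y)}{2}\,[K,\beta].
\end{equation}
\end{Definition}

A nondegenerate Klein-bottle leaf is an isolated packet of index $[K,\beta_K]$, so this extends \eqref{eq:count}. Since $|\ind P|\le1$, there are at least $|I_\kappa(\cL)|$ leaves in the class $\kappa$.

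\begin{Lemma}\label{lem:persist}
Let $P$ be an isolated packet of $\cL$, and let $\cL'$ be close to $\cL$. If $\bar g$ has no fixed point in $J$, then $\ind P=0$. Otherwise, the leaves through its extreme fixed points in $J$ bound an isolated packet $P'\subset N$ of $\cL'$, and $\ind P'=\ind P$.
\end{Lemma}

\begin{proof}
At the ends of $J$, the function $\bar g-\id$ still has the signs $\sigma_-$ and $\sigma_+$. It keeps these signs up to the nearest fixed point. Now apply lemma \ref{lem:fixed}.
\end{proof}

Let $X$ be a smooth vector field positively transverse to $\cL$. A closed connected surface transverse to $X$ is a \emph{cross-section} if every forward orbit meets it. In that case $Y$ is the mapping torus of the first return map.

\begin{Lemma}\label{lem:section}
If a leaf $K\in\kappa$ of $\cL$ is a cross-section of $X$, then so is every closed leaf, and \eqref{eq:bundle} holds.
\end{Lemma}

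\begin{proof}
Cutting along $K$ gives $K\times[0,1]$, with orbits of $X$ as intervals. Every closed leaf is a graph, hence a cross-section in the class $\kappa$. If there is a gap $G$, then $P=Y\setminus G$ is a packet. Carry the loop $b$ across $P$ and then across $G$. The sign of $g-\id$ is constant on $G$, and the loop returns with $\beta$-value $e(Y)$. Hence $\sigma_-=e(Y)\sigma_+$, and \eqref{eq:index} gives \eqref{eq:bundle}.
\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

Lemma \ref{lem:persist} counts the leaves near the packets. One still has to control leaves that appear elsewhere. Let $\cL_n\to\cL$ in the $C^0$ topology, and fix a smooth vector field $X$ positively transverse to $\cL$. Let $K_n$ be a torus or Klein-bottle leaf of $\cL_n$. After passing to a subsequence, $K_n$ converges in the Hausdorff metric to a compact connected set $Z$, which is a union of leaves of $\cL$. If $Z$ is a single closed leaf, then $K_n$ is a graph over $Z$ for large $n$. The proofs of the next two lemmas are postponed to section \ref{sec:technical}.

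\begin{Lemma}\label{lem:taut}
If $\cL$ is taut and $PD[K_n]$ is independent of $n$, or if every $K_n$ separates $Y$, then $Z$ is a closed leaf.
\end{Lemma}

\begin{Lemma}\label{lem:reebless}
If $\cL$ is Reebless and of class $C^2$, then either $Z$ is a closed leaf, or $K_n$ is a cross-section of $X$ for all large $n$.
\end{Lemma}

\begin{proof}[Proof of theorem \ref{thm:main}]
Suppose that $\cL_n\to\cL$ and $I_\kappa(\cL_n)\neq I_\kappa(\cL)$ for all $n$.

First let $\cL$ be a fibration with fiber in $\kappa$. It is taut. By lemma \ref{lem:taut}, for large $n$ every leaf of $\cL_n$ in the class $\kappa$ is a graph over a fiber, hence a cross-section. By lemma \ref{lem:section}, the only remaining possibility is that $e(Y)=-1$ and $\cL_n$ has no such leaf.

Pass to the cyclic cover $K\times\R$, with deck transformation $(x,t)\mapsto(\mu(x),t+1)$, where $\mu$ fixes the base point. For large $n$, the holonomy $g_n$ of $\cL_n$ along $b$ is defined and close to the identity on $[-1,2]$. Since $\mu_*(b^2)=b^{-2}$,
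$$g_n^{-2}(1)=g_n^{2}(0)+1.$$
Thus $g_n-\id$ vanishes somewhere on $[0,1]$. Lemma \ref{lem:fixed} gives a leaf that is a graph close to a fiber, a contradiction.

Now let $\cK_\kappa\ne Y$. Choose packets $P_i$ as in lemma \ref{lem:cover}, with disjoint neighborhoods. Suppose that every Hausdorff limit of leaves $K_n\in\kappa$, along any subsequence, is a closed leaf. Such a limit lies in some $P_i$. Hence, for large $n$, all leaves of $\cL_n$ in the class $\kappa$ lie in the packets $P_i'$ of lemma \ref{lem:persist}. That lemma gives $I_\kappa(\cL_n)=I_\kappa(\cL)$, a contradiction. By lemma \ref{lem:taut}, this settles cases 1 and 3.

In case 2, lemma \ref{lem:reebless} now shows that along a subsequence, $\cL_n$ has a leaf in $\kappa$ that is a cross-section. So $Y$ is a Klein-bottle bundle, and $e(Y)=1$ by hypothesis. Lemma \ref{lem:section} gives $I_\kappa(\cL_n)=0$. Hence $I_\kappa(\cL)\ne0$, and some $P_i$ has nonzero index. By lemma \ref{lem:persist}, the corresponding maps $g_n$ have fixed points $t_n$. A subsequence converges to a fixed point $t$ of $g$. The leaves of $\cL_n$ through $t_n$ are cross-sections by lemma \ref{lem:section}, and they converge as graphs to the leaf of $\cL$ through $t$. This leaf is therefore a cross-section as well. Lemma \ref{lem:section} gives $I_\kappa(\cL)=0$, a contradiction.
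\end{proof}

\section{Technical lemmas}\label{sec:technical}

\begin{proof}[Proof of lemma \ref{lem:taut}]
If $Z$ meets a transversal of $\cL$ in $m$ interior points, then for large $n$ the leaf $K_n$ meets it in at least $m$ points, and all intersections have the same sign. For a positive closed transversal $\gamma$ this gives $m\le\langle PD[K_n],\gamma\rangle$. If $K_n$ separates, it gives $m\le1$ for any transverse arc. In both cases $Z$ is locally a finite union of plaques. Being compact and connected, it is a closed leaf.
\end{proof}

Let $L$ be a leaf that is a plane, an open annulus or an open M\"obius band, and let $C$ be a spiral collar. Each component of $L\cap C$ is a properly embedded half-open annulus in $L$, hence a neighborhood of an end. In particular there are at most two components. So if an end of $L$ accumulates on the closed leaf of $C$ from inside $C$, one of these components is a neighborhood of that end. The end is then said to \emph{spiral} in $C$.

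Call $L$ \emph{cylindrical} if it is an annulus or a M\"obius band and each of its ends spirals in some collar. One collar is used for each side of a closed leaf that occurs, and the collars are taken disjoint away from the closed leaves.

\begin{Lemma}\label{lem:cyl}
Let $L$ be a cylindrical leaf of a $C^2$ foliation. Cut $Y$ along the transverse boundaries of its collars, and let $W_0$ be the component that contains the compact part of $L$. Then the leaves of $W_0$ are the fibers of a fibration over the circle. Consequently, $L$ lies in an open saturated set $W$ whose leaves are the fibers of a submersion $W\to S^1$, and whose frontier lies in $\overline L$.
\end{Lemma}

\begin{proof}
Let $E\subset W_0$ be the union of the leaves of $W_0$ that are compact annuli or M\"obius bands. It is not empty.

The boundary of $W_0$ is foliated by circles, so these circles have trivial holonomy. In a leaf of $E$, a boundary circle generates a subgroup of finite index in the fundamental group. Increasing germs have no torsion, so the leaf has trivial holonomy. By Reeb stability, $E$ is open and is locally a product.

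The double of $W_0$ carries a cooriented foliation. The leaves of $E$ correspond to the torus and Klein-bottle leaves of the double that meet $\partial W_0$. By Haefliger's theorem, a limit point of such leaves lies on a torus or Klein-bottle leaf. They converge to it as graphs, so it also meets $\partial W_0$. Hence $E$ is closed, and $E=W_0$.

Finally, $W$ is the union of $W_0$ and the collars with their closed leaves removed.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:reebless}]
Assume that $Z$ is not a closed leaf. For large $n$, every point of $Z$ is within flow time $1$ of $K_n$. So it suffices to prove that every forward orbit of $X$ meets $Z$. One may assume $Z\ne Y$.

\medskip\noindent\emph{Step 1: holonomy on $Z$.}
Let $\gamma$ be a loop in a leaf of $\cL$. Let $h$ be its holonomy on a short open orbit segment $J$, and let $h_n$ be the corresponding map for $\cL_n$. The claim is:
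\begin{equation}\label{eq:fix}
\text{if }\langle PD[K_n],\gamma\rangle=0\text{ for large }n,\text{ then }h\text{ fixes every point of }Z\cap J.
\end{equation}
Given $z\in Z\cap J$, choose $z_n\in K_n\cap J$ converging to $z$. The loop $\gamma$ is homotopic to a path in $K_n$ from $z_n$ to $h_n(z_n)$, followed by the orbit segment back to $z_n$. Up to sign, its intersection number with $K_n$ is the number of points of $K_n$ on this segment, with one endpoint excluded. So $h_n(z_n)=z_n$, and \eqref{eq:fix} follows.

If $\gamma$ has non-trivial linear holonomy, then $h_n$ has a fixed point for large $n$. Thus $\gamma$ is homotopic into a leaf of $\cL_n$, and \eqref{eq:fix} applies. It shows that the base point of $\gamma$ is not an accumulation point of $Z\cap J$. An exceptional minimal set is transversely a Cantor set, so by Sacksteder's theorem $Z$ contains none. Hence every minimal set in $Z$ is a closed leaf.

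\medskip\noindent\emph{Step 2: the boundary leaves of $Z$.}
Let $U$ be a component of $Y\setminus Z$. Some short orbit segment has one endpoint $x$ in $Z$ and otherwise lies in $U$. Let $L$ be the leaf through $x$. Say the segment is on the positive side of $L$; the other case is symmetric.

Let $Q\subset L$ be a compact connected subsurface. For small $\delta$, the flow embeds $Q\times[-\delta,\delta]$ in $Y$, and $Q\times(0,\delta]\subset U$ because $Z$ is saturated. For large $n$, the surface $K_n$ misses $Q\times[\delta/2,\delta]$ and meets every segment $\{y\}\times(-\delta/2,\delta/2)$. The highest intersection point depends continuously on $y$, since $K_n$ is compact and transverse to $X$. Hence the inclusion of $Q$ is homotopic to a map into $K_n$.

If $L$ were closed, one could take $Q=L$. Then $K_n$ would be this highest sheet, and letting $\delta\to0$ would give $Z=L$. So $L$ is noncompact, and $\pi_1(L)$ is free. By Novikov's theorem, each finitely generated subgroup of $\pi_1(L)$ embeds in a quotient of some $\pi_1(K_n)$, and is therefore virtually abelian. It follows that $L$ is a plane, an annulus or a M\"obius band.

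\medskip\noindent\emph{Step 3: $L$ is cylindrical.}
The limit set of an end of $L$ is a nonempty compact saturated subset of $Z$. By step 1 it contains a closed leaf $T$. Choose a side of $T$ from which the end accumulates. Closed leaves do not accumulate on this side, since they would be graphs and would confine $L$ to arbitrarily thin collars. In particular $T$ has non-trivial holonomy, and $\pi_1(T)$ is infinite.

By \eqref{eq:fix}, any finite set of loops in the commutator subgroup of $\pi_1(T)$ lifts to a set of loops in $L$ with a common base point. Since $\pi_1(L)$ is cyclic and $T$ is $\pi_1$-injective, this commutator subgroup is abelian. Hence $T$ is a torus or a Klein bottle.

The interior of $Z$ is saturated and does not contain $x$, so it is disjoint from $L$. This excludes the second alternative of lemma \ref{lem:collar}. The end therefore spirals in a collar of $T$. Its core circle is essential in $Y$, so $L$ is not a plane. Thus $L$ is cylindrical.

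\medskip\noindent\emph{Step 4: conclusion.}
Suppose a forward orbit stays in $U$. Let $\pi:W\to S^1$ be the submersion that lemma \ref{lem:cyl} associates with $L$. The connected set $U$ meets $W$ and misses its frontier, which lies in $Z$. So $U\subset W$.

The points within flow time less than $1$ of $Z$ form an open neighborhood $O$ of $Z$. After time $1$, the orbit lies in the compact set $U\setminus O$. On this set $d\pi(X)$ has constant sign and is bounded away from zero. Hence the orbit crosses every fiber of $\pi$, including $L\subset Z$. This is a contradiction.
\end{proof}

\section{Proof of theorem \ref{thm:min}}\label{sec:min}

One may assume that $\cL$ has a Klein-bottle leaf. Then $Y$ is $P^2$-irreducible, by \cite{R} applied to the orientation cover. Two results of Waldhausen \cite{W}, extended to $P^2$-irreducible manifolds by Heil \cite{He}, will be used. They concern closed two-sided $\pi_1$-injective surfaces with infinite fundamental group. Such a surface in $K\times[0,1]$ is parallel to the boundary, and two disjoint isotopic ones in $Y$ bound a product.

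If $\cL$ is a fibration by Klein bottles, first deform it in a product region $K\times[0,1]$ through the forms $dt+s\zeta(t)\,d\theta$. Here $\zeta$ is a bump function and $\theta:K\to S^1$ is the circle fibration. These foliations are taut. So one may assume that $\cL$ is not such a fibration.

\begin{Definition}
A block is a compact submanifold $N\subset Y$ that contains a Klein-bottle leaf, together with a smooth circle fibration over $S=S^1\times[0,1]$, such that $\cL|_N$ is the pull-back of a foliation $\cG$ transverse to $\partial S$. The block is monotone if $S$ has coordinates $(\theta,t)$ in which $\partial_t$ is positively transverse to $\cG$.
\end{Definition}

The closed leaves in a block are Klein bottles parallel to its boundary. By the Poincar\'e--Bendixson theorem, each boundary component bounds a spiral collar of the nearest closed leaf.

Every isolated packet has arbitrarily small neighborhoods that are monotone blocks. Indeed, $f$ is the identity on the fixed set of $g$ by lemma \ref{lem:fixed}. It is the identity on each complementary interval by lemma \ref{lem:collar} and the relation $gfg^{-1}=f^{-1}$. So near the packet, $\cL$ is the pull-back of the suspension of $g$, which one cuts off along two transverse graphs. Hence finitely many disjoint monotone blocks contain all Klein-bottle leaves. Call the components of the closure of their complement \emph{chambers}.

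If a compact annulus or M\"obius band is a leaf of a chamber $V$, it extends to a cylindrical leaf of $\cL$. The manifold $W_0$ of lemma \ref{lem:cyl} contains $V$ and contains no spiral collar, so $W_0=V$. Thus \emph{such a chamber is fibered by its leaves}.

\begin{Lemma}\label{lem:product}
A chamber $V\cong K\times[0,1]$ is a circle bundle over $S$, and $\cL|_V$ is the pull-back of the foliation $d\theta=0$.
\end{Lemma}

\begin{proof}
A closed leaf in $V$ would be parallel to the boundary, hence a Klein bottle. So there is none.

Nor is there an exceptional minimal set in $V$, by the following argument of Plante \cite{P}. Sacksteder's theorem would give a holonomy contraction of a short transverse arc $J$, whose fixed leaf meets $J$ again. A high power of the contraction, and its composition with the return holonomy, map $J$ onto disjoint subarcs of $J$. By Novikov's theorem, a lift of $J$ embeds in the leaf space of the universal cover. The two corresponding elements of $\pi_1(V)$ therefore generate a free semigroup. This is impossible in a virtually abelian group.

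Let $L$ be a leaf meeting $\partial V$. It is noncompact and stays in the union of $V$ and the two adjacent spiral collars. Its fundamental group is a non-trivial free subgroup of $\pi_1(K)$, so $L$ is an annulus or a M\"obius band. Each end accumulates on a minimal set, which must be the closed leaf of one of the collars. Hence $L$ is cylindrical, and $V$ is fibered by its leaves. Since $\partial V$ consists of two Klein bottles, the fiber is an annulus, and the monodromy is isotopic to a reflection of its circle factor. This is the stated form.
\end{proof}

\begin{Lemma}\label{lem:rigid}
Assume $\pi_1(Y)$ is not solvable. Let $K$ be a two-sided $\pi_1$-injective Klein bottle, and let $h$ be a diffeomorphism isotopic to the identity with $h(K)=K$. Then $h$ preserves the coorientation and the markings of $K$.
\end{Lemma}

\begin{proof}
Consider the tree dual to the lifts of $K$ in the universal cover. It has no vertex of valence one. Otherwise $K$ would bound a compact manifold $M$ with $\pi_1(K)\to\pi_1(M)$ an isomorphism. Then $M$ would retract to the aspherical surface $K$, although $[K]=0$ in $H_2(M;\Z/2)$. The tree is not a line either, since $\pi_1(Y)$ is not solvable.

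Lifting the isotopy gives a lift $\tilde h$ that commutes with the deck group. This group is transitive on edges, so $\tilde h$ moves the vertices a bounded distance and fixes all ends. It therefore fixes a branch vertex and every ray from it, hence the whole tree. So $\tilde h$ preserves each lift of $K$ and its sides, and $h|_K$ induces an inner automorphism of $\pi_1(K)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:min}]
\emph{Step 1: merging blocks.}
Suppose a product chamber $V$ joins two distinct blocks. On each common boundary component the circle fibrations agree, because their fibers are the intersections with the leaves. Collars whose intervals are tangent to the leaves are unique up to leaf-preserving isotopy, so the fibrations can be made to fit smoothly. The union is then a block.

If $\cL$ is taut, the new block is again monotone. Indeed, of the two closed leaves nearest to $V$, one is cooriented toward $V$ and the other away from it. On the base of $V$, one of $\partial_t\pm\partial_\theta$ is positively transverse and crosses in this direction. Patching it with the vector fields $\partial_t$ of the two blocks gives a positively transverse vector field whose orbits all cross the new annulus.

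Merge as long as possible. At the end, either no chamber is a product $K\times[0,1]$, or $Y$ is the union of one block and one product chamber. Steps 2--4 treat the first case.

\medskip\noindent\emph{Step 2: the deformation.}
In each block, $\cG$ is defined by
$$\cos\varphi\,dt+\sin\varphi\,d\theta,$$
with $\varphi\notin\pi\Z$ on $\partial S$. The angle $\varphi$ has degree zero on the boundary circles, so it can be taken to be real-valued. Choose a function $\varphi_1$, equal to $\varphi$ near $\partial S$, such that $\varphi_1^{-1}(\pi\Z)$ is a possibly empty union of circles $t=t_j$, along all of which $\partial_t\varphi_1$ has the same strict sign. If $\cL$ is taut, take $\varphi$ and $\varphi_1$ with values in $(-\pi/2,\pi/2)$; then there is at most one such circle.

The functions $(1-s)\varphi+s\varphi_1$ define a smooth family of foliations $\cL_s$, constant on the chambers. The closed leaves of $\cL_1$ inside a block lie over the circles $t=t_j$. Their linear holonomies are $\exp(-\int\partial_t\varphi_1\,d\theta)$. So they are nondegenerate, and their markings $\beta_K$ correspond under the product structure of the block.

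\medskip\noindent\emph{Step 3: no torus or Klein-bottle leaf of $\cL_s$ crosses the boundary of a block.}
Suppose such a leaf $F$ crosses the boundary of a block $N$. The boundaries of the blocks meet $F$ in circles that are essential in $Y$, so they cut $F$ into annuli and M\"obius bands. A piece in $N$ lies over an arc in $S$. This arc joins the two components of $\partial S$, because a cooriented foliation has no disk bounded by one tangent arc and one transverse arc.

So on each side of $N$, the adjacent chamber contains a compact annulus or M\"obius band as a leaf, and is fibered by such leaves. As the chamber is not a product, its boundary is connected, and the boundary subgroup has index two. Hence the closed leaves in $N$ separate $Y$, so $\cL$ is not taut. Moreover, $\pi_1(Y)$ is an extension of the infinite dihedral group by $\pi_1(K)$, so it is solvable. This contradicts the hypothesis.

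It follows that each torus or Klein-bottle leaf of $\cL_s$ either lies in a block or is a torus leaf of $\cL$. All of them are $\pi_1$-injective, so $\cL_s$ is Reebless.

\medskip\noindent\emph{Step 4: tautness and the number of leaves.}
Suppose $\cL$ is taut, so that any two points are joined by a positively transverse path. Such a path cannot cross a block from $t=1$ to $t=0$, because of the closed leaves in the block. For every $\cL_s$, the lifts of the $t$-segments are positively transverse. Also, any two points in one boundary component of a block are joined by a positively transverse path in that component. Hence a path between points outside the interiors of the blocks can be rerouted to be positively transverse to $\cL_s$. Every point of a block lies on a lifted $t$-segment, so $\cL_s$ is taut.

Closed leaves in distinct blocks are not isotopic. Otherwise they would bound a product, and a chamber inside it would be a product. So the leaves of $\cL_1$ in a class $\kappa$ lie in one block. In the taut case there is at most one of them. In the other case, lemma \ref{lem:rigid} shows that they are cooriented in the same direction and that $\Lambda_\kappa\cong\Z$. By step 2 they all contribute the same generator to \eqref{eq:count}. In both cases their number is $|I_\kappa(\cL_1)|$, which equals $|I_\kappa(\cL)|$ by corollary \ref{cor:path}.

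\medskip\noindent\emph{Step 5: the remaining case.}
Suppose $Y$ is the union of one block and one product chamber. Then $\pi_1(Y)$ is solvable, so $\cL$ is taut. Cut $Y$ along a boundary component $K'$ of the block. As in step 1 the result is a monotone block, and step 2 applies to it. The foliations $\cL_s$ are taut, since the lifted $t$-segments close up in $K'$.

If a closed leaf remains in the block, all other leaves spiral onto it. If none remains, all leaves cross the block. They define an orientation-preserving return map on the circle of fibers of $K'$. By a further deformation inside the block, compose this map with a rotation so that its rotation number becomes irrational. All leaves still meet $K'$, so tautness is preserved, and the final foliation has no closed leaf. Thus at most one Klein-bottle leaf is left, and it is nondegenerate. Corollary \ref{cor:path} completes the proof.
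\end{proof}

\section{Examples}\label{sec:examples}

Tautness will be checked by the following standard remark. The points that lie on closed transversals form an open set containing all noncompact leaves, and any two points in one component of this set are joined by a positively transverse path.

\begin{Proposition}\label{prop:many}
For each $m\ge1$ there is a smooth taut foliation with exactly $2m$ Klein-bottle leaves, all nondegenerate and dual to the same class, such that every deformation through taut foliations, or through Reebless $C^2$ foliations, has at least $2m$ Klein-bottle leaves dual to that class.
\end{Proposition}

\begin{proof}
Glue $2m$ twice-holed tori in a cycle along circles $c_i$, obtaining a surface $\Sigma$. Let $\rho$ be a reflection of $\Sigma$ that preserves each piece and reverses each $c_i$. Let $\theta:Y\to S^1$ be its mapping torus. On a collar of each $c_i$, choose a $\rho$-invariant normal coordinate $x$, increasing in the direction of the cycle. Let $u$ be a $\rho$-invariant function that vanishes only on the circles $c_i$ and equals $(-1)^ix$ on their collars. Let $\zeta(x)\geq 0$ be supported in the collars, with $\zeta(0)>0$.

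The form $u\,d\theta+\zeta(x)\,dx$ defines a foliation, which is taut by the remark. Its closed leaves are the nondegenerate Klein bottles over the circles $c_i$. They are dual to the same class. No two of them bound a product, so they lie in $2m$ distinct classes $\kappa$, each with $|I_\kappa|=1$. Now apply corollary \ref{cor:path}.
\end{proof}

In a part of a collar where $\zeta=0$, one can replace this form by $\cos\varphi(x)\,dx+\sin\varphi(x)\,d\theta$, with $\varphi$ increasing by $2\pi k$. By lemma \ref{lem:rigid}, this gives Reebless foliations with $|I_\kappa|=k$ for a fixed class $\kappa$ and any $k\geq 1$.

\begin{Proposition}\label{prop:sharp}
\begin{enumerate}
\item Every smooth taut foliation deforms smoothly, through foliations, to one with no Klein-bottle leaf.
\item On each of $B_3$ and $B_4$, a foliation with exactly one Klein-bottle leaf, which is nondegenerate, deforms smoothly through Reebless foliations to one with no Klein-bottle leaf.
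\end{enumerate}
\end{Proposition}

\begin{proof}
Part 1 is turbulization. Take a closed transversal that meets every leaf. After running through it twice and perturbing, it has a neighborhood $D^2\times S^1$ on which the foliation is $dz=0$. Let $\zeta(r)\in[0,1]$ be a function of the radius that is supported near $1/2$ and equals $1$ only at $1/2$. The forms $(1-s\zeta)\,dz+s\zeta\,dr$ are integrable and nowhere zero. For $s=1$ the torus $r=1/2$ is a leaf, and every other leaf spirals onto it.

For part 2, write $K$ as the quotient of $\R^2$ by $(x,\theta)\mapsto(x+1,\theta)$ and $(x,\theta)\mapsto(-x,\theta+1)$. The two manifolds are the quotients of $K\times\R$ by
$$(x,\theta,t)\mapsto(x+c,-\theta,t+1),\qquad c\in\{0,1/2\}.$$
Join the invariant forms
$$dt+\sin(\pi t)\,d\theta,\qquad dt,\qquad \cos^2(2\pi\theta)\,dt+\sin(2\pi\theta)\,d\theta$$
by line segments, reparametrized to give a smooth path. All these forms are nowhere zero, and they are integrable because they involve only two variables. Every leaf contains an essential $x$-circle, so there is no Reeb component. The only closed leaf of the first foliation is the nondegenerate Klein bottle $t=0$. The only closed leaf of the last one is the torus $\theta=\pm1/4$.
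\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tori}]
Let $\Sigma$ be a sphere with four holes, and let $M=\Sigma\times\R/\Z$, with fiber coordinate $y$. Let $x_i\in\R/\Z$ parametrize the $i$-th boundary circle of $\Sigma$ with its boundary orientation, and put $y_i=y-x_i$. For $r\in\R^4$ with $\sum r_i=4$, choose a closed 1-form $\eta_r$ on $\Sigma$ that equals $(r_i-1)\,dx_i$ near the $i$-th circle and depends linearly on the numbers $r_i-1$. The closed form $dy+\eta_r$ is nowhere zero, and it equals $dy_i+r_i\,dx_i$ near the $i$-th boundary torus.

Attach a neck $T^2\times[-1,1]$, with coordinates $(p,q,t)$, by
$$(p,q)=(x_1,y_1)\ \text{ at }t=-1,\qquad (p,q)=(y_2,x_2)\ \text{ at }t=1.$$
Attach a second neck to the third and fourth tori in the same way. The result is a closed orientable manifold $Y$. At the two ends of the first neck, $dy+\eta_r$ becomes
$$\alpha^-=r_1\,dp+dq,\qquad \alpha^+=dp+r_2\,dq.$$
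The same formulas hold on the second neck, with $r_3$ and $r_4$.

Let $\psi(t)$ be a smooth function that vanishes for $t\le0$, is positive for $t>0$, and equals $1$ near $t=1$. Let $\zeta(t)\ge0$ vanish near $\pm1$, with $\zeta(0)>0$. Extend $dy+\eta_r$ over each neck by
$$\lambda_r=\zeta(t)\,dt+\psi(-t)\,\alpha^-+\psi(t)\,\alpha^+.$$
This form is nowhere zero. On each half of a neck it has the shape $\zeta(t)\,dt+w(t)\,\alpha$ with $\alpha$ constant, so it is integrable. Every point off the two central tori $t=0$ lies on a closed transversal, contained either in a fiber of $M$ or in a torus $T^2\times\{t\}$. The complement of the central tori is connected, so short transverse arcs across them also close up. Hence $\ker\lambda_r$ is taut. The same argument applies to all the modifications below.

For $r=(1,1,1,1)$, the form is $dy$ on $M$, and $\zeta\,dt+w(t)(dp+dq)$ on both necks, with $w\ge0$. Deform $w$ linearly to $1$, and then $\zeta$ to $0$. The result is the fibration of $Y$ given by $y$ on $M$ and by $p+q$ on the necks. Its fiber is $\Sigma$ with two annuli attached, a surface of genus two.

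Now move $r$ along a line segment to
$$r=(-1,\,-1,\,3+2\sqrt2,\,3-2\sqrt2).$$
There $\alpha^-=-\alpha^+$ on the first neck, and $\alpha^-=r_3\alpha^+$ on the second, because $r_3r_4=1$. So on both necks $\lambda_r=\zeta\,dt+w(t)\,\alpha^+$. On the second neck $w\ge0$; deform it linearly to a positive function. On the first neck $w$ has the sign of $t$; deform it linearly to a function with the same sign that equals $t$ near $0$. Both deformations are taken to be constant near $t=\pm1$.

The first central torus is now a nondegenerate leaf. Every other leaf meets $M$, where it covers $\Sigma$. It therefore enters the first neck and spirals onto that torus. Concatenating these paths, and reparametrizing, proves the first assertion.

For the second assertion, let $T$ be a torus leaf that is not flat. Let $m(T)$ be the order of vanishing of $g-\id$, where $g$ is any holonomy germ for which this order is finite. It does not depend on $g$. Indeed, let $u=t+ct^j+\cdots$ and $v=t+c't^k+\cdots$, with $cc'\ne0$ and $j<k$. The leading term of $u\circ v-v\circ u$ is
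$$(j-k)cc'\,t^{j+k-1}\quad\text{if } j>1,\qquad c'\big((1+c)-(1+c)^k\big)t^k\quad\text{if } j=1.$$
So such germs do not commute.

Fix $s_0$. The torus leaves of $\cL_{s_0}$ dual to $A$ are isolated, so by lemma \ref{lem:taut} there are finitely many. Let $T$ be one of them. Choose generators $f,g$ of its holonomy such that $g-\id$ has order $m=m(T)$. For $s$ near $s_0$, the $m$-th derivative of $g_s-\id$ does not vanish on a fixed short arc. So $g_s$ has finitely many fixed points there, all close to $0$ and of finite order. The signs at the ends of the arc show that the sum of these orders is congruent to $m$ modulo 2.

The increasing map $f_s$ commutes with $g_s$, so it preserves this finite set and fixes each of its points. These points therefore correspond to the torus leaves of $\cL_s$ near $T$. By lemma \ref{lem:taut}, every torus leaf of $\cL_s$ dual to $A$ arises in this way. Hence $\sum_T m(T)$ modulo 2 is locally constant in $s$. For $s=0,1$, each $m(T)$ equals $1$.
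\end{proof}

\begin{Proposition}\label{prop:genus}
Let $F$ be a closed connected surface with $\chi(F)<0$. There is a smooth family of taut foliations on $F\times S^1$ with exactly two closed leaves for $s=0$ and exactly one for $s=1$, all nondegenerate and isotopic copies of $F$.
\end{Proposition}

\begin{proof}
Choose a non-trivial homomorphism $\rho:\pi_1(F)\to\R_{>0}$. Since $\dim H^1(F;\R_\rho)\ge-\chi(F)>0$, there is a cocycle $c$ that is not a coboundary. Suspend the actions $x\mapsto\rho(\gamma)x+s\,c(\gamma)$ on the circle $\R\cup\{\infty\}$. For $s=0$, the finite orbits are $0$ and $\infty$. For $s=1$ only $\infty$ remains, since a fixed point in $\R$ would make $c$ a coboundary. The linear holonomies are $\rho^{\pm1}$.
\end{proof}

\end{document}
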